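\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnt}[lemma]{Definition}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Continuum limit and reflection positivity of the\\[0.5ex]
planar self-dual $\Phi^4$ two-point function\\[0.5ex]
on four-dimensional Moyal space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

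\hrule\vspace*{2ex}
\noindent\textbf{Abstract}\\
The planar two-point function of the self-dual $\Phi^4$-model on
four-dimensional Moyal space obeys a non-linear integral equation. Earlier work
reduced it to a linear equation, which has a hypergeometric solution for
$\lambda>-\frac1\pi$. We determine the continuum limit of the non-linear
equation for every real coupling. A positive, non-constant limit exists if and
only if $|\lambda|\le\frac1\pi$. It is then unique, and it is the exponential
transform of a region bounded by a hypergeometric curve. In particular, the
hypergeometric solution does not describe a continuum limit for
$\lambda>\frac1\pi$.

We also prove that the diagonal two-point function is a Stieltjes function
exactly for $-\frac1\pi\le\lambda\le0$. This establishes the reflection
positivity of the Schwinger two-point function conjectured by Grosse and
Wulkenhaar. For $\lambda<0$ the mass spectrum consists of one point and a
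continuum, separated by a gap.
\vspace*{2ex}\hrule\vspace*{2ex}

\noindent Keywords: noncommutative QFT, solvable models, reflection positivity,
conformal maps

\section{Introduction}

To construct a quantum field theory one has to remove the cut-off and verify
positivity of the limit. In four dimensions there are very few models for which
either step is within reach. One of them is the $\Phi^4$-model on Moyal space
with harmonic propagation. It is perturbatively renormalisable \cite{GW05}, and
its $\beta$-function vanishes at the self-dual point \cite{DGMR07}.

At that point it is a matrix model with action
$V\,\mathrm{Tr}(E\Phi^2+\frac\lambda4\Phi^4)$, where $E$ has equidistant
eigenvalues of linearly growing multiplicity. Grosse and Wulkenhaar
\cite{GW14a} derived a closed equation for the planar two-point function in the
limit of large matrices and large $V$:
\begin{align}\label{DSE}
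\Big(\mu_{bare}^2+x+y+\lambda\int_0^{\Lambda^2}\!\!dt\;t\,ZG(x,t)\Big)ZG(x,y)
=1+\lambda\int_0^{\Lambda^2}\!\!dt\;t\,Z\,\frac{G(t,y)-G(x,y)}{t-x}.
\end{align}
The constants $\mu_{bare}^2$ and $Z$ may depend on the cut-off $\Lambda$.
Building on \cite{PW20}, Grosse, Hock and Wulkenhaar \cite{GHW19} expressed $G$
as a contour integral involving one auxiliary function. Up to a scale $\mu^2$,
this function solves the case $\ell=\infty$ of
\begin{align}\label{Fred}
J_\ell(z)=z-\lambda z^2\int_0^\ell dt\;\frac{J_\ell(t)}{(1+t)^2(1+t+z)}.
\end{align}
They then solved this linear equation.

\begin{thrm}[\cite{GHW20}]\label{ThmOld}
For $\lambda>-\frac1\pi$ and $\ell=\infty$, equation \eqref{Fred} has exactly
one solution with $\frac{J_\infty(t)}{t(1+t)}\in L^2(\R_+)$, namely
\begin{align}\label{J}
J(z)=z\;{}_2F_1\Big(\genfrac{}{}{0pt}{}{\alpha,\;1-\alpha}{2}\Big|-z\Big).
\end{align}
Here $\alpha=\frac{\arcsin(\lambda\pi)}{\pi}$ for $|\lambda|\le\frac1\pi$ and
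$\alpha=\frac12+\I\frac{\mathrm{arcosh}(\lambda\pi)}{\pi}$ for
$\lambda>\frac1\pi$.
\end{thrm}

It follows that the model has effective spectral dimension $4-2\alpha$ for
$|\lambda|<\frac1\pi$ \cite{GHW20}. Hock and Th\"urigen \cite{HT24} related
this shift to the anomalous dimension.

In \cite{GHW19,GHW20} Theorem~\ref{ThmOld} is taken to construct the planar
sector for all $\lambda>-\frac1\pi$. However, the key identity which leads from
$J$ to $G$ is proved in \cite{GHW19} for couplings in a neighbourhood of zero.
To our knowledge three questions have remained open.

The first is the range of $\lambda$ in which positive solutions of \eqref{DSE}
converge for $\Lambda\to\infty$. A related fixed point equation was shown in
\cite{GW15} to be solvable for $-\frac16\le\lambda\le0$. The second is
uniqueness. For $\lambda>0$ the Carleman equation contained in \eqref{DSE}
leaves a free function \cite{GW14b}, and the uniqueness result of \cite{SW19}
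for finite matrices assumes a rational spectral curve.

The third is reflection positivity. By \cite{GW13}, the Schwinger two-point
function is reflection positive if and only if $G(x,x)$ is a Stieltjes
function, that is, of the form $\int_0^\infty\frac{d\nu(t)}{t+x}$ with
$\nu\ge0$. On numerical evidence it was conjectured in \cite{GW14b} that
$G(x,x)$ and $G(x,0)$ are Stieltjes for $\lambda_c<\lambda\le0$, with a
critical value estimated as $\lambda_c\approx-0.39$. The analogous property is
known for the cubic model in dimensions four and six \cite{GSW16}.

We answer all three questions for the following class of solutions.

\begin{dfnt}
An \emph{admissible solution} is a strictly positive, symmetric, H\"older
continuous function $G$ on $[0,\Lambda^2]^2$ which satisfies \eqref{DSE} for
some $\mu_{bare}^2\in\R$ and $Z>0$, together with
\begin{align}\label{ren}
G(0,0)=1,\qquad
\mu_{bare}^2+\lambda\Lambda^2+\lambda\int_0^{\Lambda^2}\!\!dt\;t\,ZG(0,t)=1.
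\end{align}
A \emph{continuum limit} is a strictly positive, locally H\"older continuous
function on $[0,\infty)^2$ which is the locally uniform limit of admissible
solutions along some sequence $\Lambda_n\to\infty$.
\end{dfnt}

Positivity and symmetry reflect that $G$ represents
$\langle|\Phi_{ab}|^2\rangle$. The conditions \eqref{ren} are the Taylor
subtraction at zero used in \cite{GW14b,GHW20}. By scaling, any other positive
value in the second condition is equivalent. Our main result is the following.

\begin{thrm}\label{ThmA}
\begin{enumerate}
\item[(i)] Let $|\lambda|\le\frac1\pi$. Put
$\mu^2=\frac{\alpha(1-\alpha)}{\lambda}$, with $\mu^2=1$ for $\lambda=0$, and
let $K$ be the complement in $\C$ of $\{\mu^2J(z):\re z>-\frac12\}$. There are
admissible solutions for all $\Lambda>0$ which converge for $\Lambda\to\infty$
to
\begin{align}\label{Ginf}
G_\infty(x,y)=\exp\bigg(\frac1\pi\int_Kd^2w\,
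\Big(\frac1{(w-x)(\bar w-y)}-\frac1{|w|^2}\Big)\bigg).
\end{align}
This is the only continuum limit. With $r=2+x+y$ it obeys the two-sided bounds
\begin{align}\label{decay}
G_\infty(x,y)\asymp
\begin{cases}r^{-1-\alpha}&\text{for }-\frac1\pi\le\lambda<\frac1\pi,\\
r^{-3/2}\sqrt{\log r}&\text{for }\lambda=\frac1\pi.\end{cases}
\end{align}
\item[(ii)] For $\lambda>\frac1\pi$ there is no continuum limit.
\item[(iii)] For $\lambda<-\frac1\pi$ there is no continuum limit, except
possibly the constant $1$.
\end{enumerate}
\end{thrm}

Thus the range $\lambda>-\frac1\pi$ gains its end point and loses the half-line
$\lambda>\frac1\pi$. The value of $\mu^2$ was found in \cite{GHW20} by
comparing ten orders of perturbation theory. Here it is derived from
\eqref{ren}.

\begin{thrm}\label{ThmB}
Let $|\lambda|\le\frac1\pi$. The function $x\mapsto G_\infty(x,x)$ is Stieltjes
if and only if $\lambda\le0$. The same holds for $x\mapsto G_\infty(x,y)$ at
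every fixed $y\ge0$. For $\lambda<0$ one has
\begin{align}\label{KL}
G_\infty(x,x)=\frac{\nu_0}{m+x}+\int_M^\infty\!dt\;\frac{\nu(t)}{t+x},\qquad
m=\frac{\mu^2\sqrt\pi}{4\,\Gamma(1+\frac\alpha2)\Gamma(\frac{3-\alpha}2)},
\end{align}
with $\nu_0>0$ and $\nu$ continuous and strictly positive on $(M,\infty)$. The
threshold is $M=-\mu^2J(z_*)>m$, where $z_*$ is the unique zero of $J'$ in
$(-1,0)$.
\end{thrm}

The expression \eqref{Ginf} is a renormalised \emph{exponential transform}.
This transform comes from operator theory \cite{CP74}, and its analytic
continuation by means of the Schwarz function is due to Gustafsson and Putinar
\cite{GP98}. We use that idea twice. The angle function of
sec.~\ref{sec:unique} comes from \cite{GW14a,GW14b}, and the description of the
model by a curve with an involution comes from \cite{GHW19,SW19}. We have to
show that every solution carries this structure.

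In sec.~\ref{sec:Fred} we study \eqref{Fred} for finite $\ell$. In
sec.~\ref{sec:exist} we solve \eqref{DSE} and remove the cut-off.
Sec.~\ref{sec:unique} runs the construction backwards and completes the proof
of Theorem~\ref{ThmA}. Theorem~\ref{ThmB} is proved in sec.~\ref{sec:Stieltjes}.
Elementary properties of the area integral are collected in
Appendix~\ref{app}. We write $\Hp$ for the upper half plane and
$\Pi=\{\re z>-\frac12\}$.

\section{Fredholm equation with cut-off}\label{sec:Fred}

We need some standard properties of \eqref{J}, see \cite[ch.~15]{DLMF}. For
every $\alpha$,
\begin{align}\label{ODE}
z(1+z)J''(z)+\alpha(1-\alpha)J(z)=0.
\end{align}
For $|\alpha|\le\frac12$ real, the summation formulae at $1$ and $\frac12$ give
\begin{align}\label{values}
J(-1)=-\frac1{\mu^2},\qquad \mu^2J(-\tfrac12)=-m,\qquad
J'(-\tfrac12)=\frac{\sqrt\pi}{\Gamma(\frac{1+\alpha}2)\Gamma(1-\frac\alpha2)}>0,
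\end{align}
with $m$ as in \eqref{KL}. For $z\to\infty$, uniformly in $|\arg z|\le\pi$,
\begin{align}\label{asy}
J(z)=\begin{cases}Cz^{1-\alpha}(1+\mathcal O(|z|^{-\delta}))
&\text{for }-\frac12\le\alpha<\frac12,\\
Cz^{1/2}(\log z+c+\mathcal O(|z|^{-\delta}))&\text{for }\alpha=\frac12,
\end{cases}
\end{align}
with constants $C,\delta>0$ and $c\in\R$.

In terms of $\psi(t)=\frac{J_\ell(t)}{t(1+t)}$, equation \eqref{Fred} reads
$\psi=\frac1{1+t}-\lambda\cA_\ell\psi$. The operator $\cA_\ell$ on
$L^2(0,\ell)$ has kernel $\frac{ts}{(1+t)(1+t+s)(1+s)}$. By Seiringer's
appendix to \cite{GHW20}, $\cA_\infty$ is a positive operator of norm $\pi$.
For $\ell<\infty$ the kernel is at most
$(\frac\ell{1+\ell})^2\frac1{t+s}$, so $\|\cA_\ell\|<\pi$ by Hilbert's
inequality. Hence for $\lambda\ge-\frac1\pi$ and $\ell<\infty$ there is a
unique solution $J_\ell$, and it depends continuously on $\ell$.

The right side of \eqref{Fred} continues any solution to the complement of
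$[-1-\ell,-1]$. We have
\begin{gather}
\im J_\ell(-1-t\pm\I0)=\pm\pi\lambda J_\ell(t)\qquad\text{for }0<t<\ell,
\label{jump}\\
\frac{J_\ell(z_1)-J_\ell(z_2)}{z_1-z_2}
=1-\lambda\int_0^\ell dt\,J_\ell(t)
\Big(\frac1{(1+t)^2}-\frac1{(1+t+z_1)(1+t+z_2)}\Big).\label{quot}
\end{gather}
For finite $\ell$ put $a_\ell=1-\lambda\int_0^\ell dt\,\frac{J_\ell(t)}{(1+t)^2}$,
so that $J_\ell(z)=a_\ell z+\mathcal O(1)$ at infinity.

\begin{prop}\label{prop:J}
Let $|\lambda|\le\frac1\pi$ and write $J_\infty=J$.
\begin{enumerate}
\item[(a)] For $\ell<\infty$ one has $a_\ell>0$, $J_\ell(-1)<0$ and $J_\ell>0$
on $(0,\infty)$.
\item[(b)] For $\ell\to\infty$, $J_\ell\to J$ locally uniformly on
$\C\setminus(-\infty,-1]$ and at $z=-1$. Moreover, $J$ solves \eqref{Fred} with
$\ell=\infty$.
\item[(c)] Every $J_\ell$, $\ell\le\infty$, is injective on a neighbourhood of
$\overline\Pi$. If $z\to\infty$ in $\overline\Pi$, with $\ell$ fixed or
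tending to $\infty$, then $J_\ell(z)\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let first $\lambda\le0$. The terms of the Neumann series are non-negative, and
they increase with $\ell$ and $|\lambda|$. For $\ell=\infty$ and
$\lambda>-\frac1\pi$ the series sums to $J$ by Theorem~\ref{ThmOld}. Monotone
convergence and continuity of \eqref{J} in $\alpha$ extend this to
$\lambda=-\frac1\pi$. So $0<J_\ell\uparrow J$ on $(0,\infty)$, and (b) follows
by dominated convergence. Also $J_\ell(-1)\le J(-1)<0$, which gives (a).

By \eqref{quot}, $\re J_\ell'(z)\ge J_\ell'(\re z)$ for $\re z>-1$. Moreover,
$J_\ell'$ is non-decreasing on $(-1,\infty)$ and $J_\ell'\ge J'$ on $(-1,0]$.
By \eqref{values} there is therefore $\varepsilon>0$ such that
$\re J_\ell'\ge\varepsilon$ on $\re z>-\frac12-\varepsilon$ for all $\ell$.
There $|J_\ell(z_1)-J_\ell(z_2)|\ge\varepsilon|z_1-z_2|$, which proves (c).

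Now let $\lambda>0$. We have
\begin{align}\label{Jprime}
J_\ell'(x)=a_\ell+\lambda\int_0^\ell dt\;\frac{J_\ell(t)}{(1+t+x)^2}.
\end{align}
The condition ``$a_\ell>0$ and $J_\ell'>0$ on $[0,\ell]$'' is open and holds
for small $\ell$. Suppose there is a first $\ell$ where it fails. There
$a_\ell\ge0$ and $J_\ell\ge0$ on $[0,\ell]$. So $J_\ell'>0$ by \eqref{Jprime},
and consequently $a_\ell=0$. Integration by parts gives
\[
J_\ell'(x)=\lambda\int_0^\ell dt\;\frac{J_\ell'(t)}{1+t+x}
-\frac{\lambda J_\ell(\ell)}{1+\ell+x}
<\lambda\int_0^\ell dt\;\frac{J_\ell'(t)}{t+x}.
\]
We multiply by $J_\ell'(x)$ and integrate over $[0,\ell]$. Hilbert's inequality
yields $\|J_\ell'\|^2<\pi\lambda\|J_\ell'\|^2$, which is impossible for
$\lambda\le\frac1\pi$. This proves (a).

Now \eqref{Fred} gives $0\le J_\ell(t)\le t$, so the $J_\ell$ form a normal
family. Every limit solves \eqref{Fred} with $\ell=\infty$ and has
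$\psi\in L^2$. It equals $J$ by Theorem~\ref{ThmOld}, and (b) follows.

Finally, \eqref{quot} equals
$a_\ell+\lambda\int_0^\ell\frac{J_\ell(t)\,dt}{(1+t+z_1)(1+t+z_2)}$. Taking
$z_2=\bar z_1$ shows that $\im J_\ell(z)$ has the sign of $\im z$. If
$\re z_1,\re z_2>-1$ and $\im z_1,\im z_2$ have the same sign, the quotient is
non-real or positive. So $J_\ell$ is injective on $\re z>-1$, and so is $J$ by
Hurwitz's theorem. For $z_2=0$ all terms of the quotient lie in one quadrant.
This gives $\sqrt2\,|J_\ell(z)|\ge J_\ell(|z|)$ on $\overline\Pi$. Since
$J_\ell$ increases on $\R_+$ and $J(+\infty)=\infty$, (c) follows.
\end{proof}

\section{Solution via exponential transform}\label{sec:exist}

Let $|\lambda|\le\frac1\pi$. For $0<\ell\le\infty$ define
\[
R_\ell=\frac{J_\ell}{|J_\ell(-1)|},\qquad\Omega_\ell=R_\ell(\Pi),\qquad
K_\ell=\C\setminus\Omega_\ell.
\]
By Proposition~\ref{prop:J}, $\Omega_\ell$ is bounded by the analytic curve
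$R_\ell(\partial\Pi)$. It is symmetric under conjugation and meets $\R$ in
$(R_\ell(-\frac12),\infty)\supset[0,\infty)$. By \eqref{values} we have
$R_\infty=\mu^2J$ and $K_\infty=K$. Put
\begin{align}\label{Theta}
\Theta_\ell(\zeta,\eta)=\frac1\pi\int_{K_\ell}d^2w\,
\Big(\frac1{(w-\zeta)(\bar w-\eta)}-\frac1{|w|^2}\Big).
\end{align}
Then $G_\ell=e^{\Theta_\ell}$ is holomorphic and symmetric on $\Omega_\ell^2$.
It is positive at real arguments, and $G_\ell(0,0)=1$.

\subsection{Finite cut-off}

\begin{prop}\label{prop:finite}
For $\ell<\infty$, $G_\ell$ is an admissible solution with
$\Lambda^2=R_\ell(\ell)$.
\end{prop}

\begin{proof}
Write $L=R_\ell(\ell)$ and drop the index $\ell$. The Schwarz function
\begin{align}\label{Schwarz}
S(\zeta)=R(-1-R^{-1}(\zeta))
\end{align}
is holomorphic on $\Omega\setminus[0,L]$ and equals $\bar\zeta$ on
$\partial\Omega$. It is continuous at $0$ with $S(0)=-1$, and it has a
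logarithmic singularity at $L$. By \eqref{jump},
$\im S(x\pm\I0)=\mp\pi\lambda x$. At infinity
$S(\zeta)=-\zeta-\mu_{bare}^2+\mathcal O(\zeta^{-1})$, which defines the real
number $\mu_{bare}^2$.

For $\eta\in\Omega$ let
\[
u(\zeta,\eta)=\begin{cases}(\eta-S(\zeta))\,e^{\Theta(\zeta,\eta)}
&\text{for }\zeta\in\Omega\setminus[0,L],\\
(\eta-\bar\zeta)\,e^{\Theta(\zeta,\eta)}&\text{for }\zeta\in K.\end{cases}
\]
By Lemma~\ref{lem:area}(a) this is holomorphic in $\zeta$ on both sides of
$\partial\Omega$ and continuous across it. Hence it is holomorphic on
$\C\setminus[0,L]$.

The curve $\partial\Omega$ is asymptotic to a vertical line, so the same lemma
gives $\Theta(\zeta,\eta)=-\log|\zeta|+\mathcal O(1)$. Therefore $u$ has a
finite, non-zero value at $\zeta=\infty$, and by \eqref{A1} this value does not
depend on $\eta$. It is positive because $u(\zeta,0)>0$ on $K\cap\R$. We call
it $1/Z$. The jump of $u$ across $[0,L]$ is $2\pi\I\lambda xG(x,\eta)$, so
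Cauchy's formula gives
\begin{align}\label{linear}
(\eta-S(\zeta))\,ZG(\zeta,\eta)
=1+\lambda\int_0^Ldt\;\frac{t\,ZG(t,\eta)}{t-\zeta}
\qquad\text{for }\zeta\in\Omega\setminus[0,L].
\end{align}

It remains to identify $S$. Put
\begin{align}\label{q}
q(\eta)=\mu_{bare}^2+\eta+\lambda\int_0^Ldt\;t\,ZG(\eta,t).
\end{align}
For $\zeta\to+\infty$, \eqref{linear} shows
$ZG(\zeta,\eta)=\zeta^{-1}-q(\eta)\zeta^{-2}+\mathcal O(\zeta^{-3})$, locally
uniformly in $\eta$. By symmetry the same expansion holds with $\zeta$ and
$\eta$ exchanged. We insert it into \eqref{linear} and let $\eta\to+\infty$.
The terms of order $\eta^{-1}$ give
\[
-S(\zeta)=q(\zeta)+\lambda\int_0^L\frac{t\,dt}{t-\zeta}.
\]
With this identity \eqref{linear} becomes \eqref{DSE}, and $S(0)=-1$ becomes
the second condition in \eqref{ren}.
\end{proof}

\subsection{Removal of the cut-off}\label{sec:limit}

The function $\ell\mapsto R_\ell(\ell)$ is continuous. It tends to $0$ for
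$\ell\to0$ and, by Proposition~\ref{prop:J}, to $\infty$ for $\ell\to\infty$.
So every $\Lambda$ occurs, and $\Lambda\to\infty$ forces $\ell\to\infty$.

By Hurwitz's theorem each compact subset of $\Omega_\infty$ lies in
$\Omega_\ell$ for large $\ell$. Conversely, suppose $w=R_\ell(z_\ell)$ with
$z_\ell\in\Pi$ along a sequence $\ell\to\infty$. Then $z_\ell$ is bounded by
Proposition~\ref{prop:J}(c), so $w\in\overline{\Omega_\infty}$. Thus the
indicator functions of $K_\ell$ converge almost everywhere to that of $K$. For
$\zeta,\eta$ in a compact subset of $\Omega_\infty$, the integrand of
\eqref{Theta} is $\mathcal O((1+|w|)^{-3})$ on $K_\ell$, uniformly for large
$\ell$. Dominated convergence gives $G_\ell\to G_\infty$ locally uniformly.
This proves the existence part of Theorem~\ref{ThmA}(i).

We remark that Stokes' theorem turns \eqref{Ginf} into the contour integral
over $\partial K$ stated in \cite[Thm.~1]{GHW20}.

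\subsection{Asymptotics}

By \eqref{asy}, the circle $|w|=\rho$ meets $K$ in a set of angular measure
\[
\pi(1+\alpha)+\mathcal O(\rho^{-\delta'})\quad\text{if }\alpha<\tfrac12,\qquad
\frac{3\pi}2-\frac\pi{2\log\rho}
+\mathcal O\Big(\frac{\log\log\rho}{\log^2\rho}\Big)\quad\text{if }\alpha=\tfrac12,
\]
for some $\delta'>0$, and $K$ avoids a sector around the positive axis. Let
$s=\max(x,y)$ be large. Then $|w-s|\ge cs$ on $K$, so the first term in
\eqref{Ginf} contributes $\mathcal O(1)$ on $|w|<2s$. On $|w|>2s$ the whole
integrand is $\mathcal O(s|w|^{-3})$ and also contributes $\mathcal O(1)$.
Hence
\[
\log G_\infty(x,y)=-\frac1\pi\int_{K\cap\{|w|<2s\}}\frac{d^2w}{|w|^2}
+\mathcal O(1),
\]
and \eqref{decay} follows.

\section{Uniqueness and range of the coupling constant}\label{sec:unique}

For $\lambda=0$ the only admissible solution is $(1+x+y)^{-1}$. Otherwise we
treat two situations in parallel:
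\begin{enumerate}
\item[(N)] $\lambda<0$, and $G$ is an admissible solution with
$L=\Lambda^2<\infty$;
\item[(P)] $\lambda>0$, $G$ is a continuum limit, and $L=\infty$.
\end{enumerate}
Let $I$ be the closure of $[0,L)$ in $\R$. We shall reconstruct from $G$ a
positive solution of \eqref{Fred}.

\subsection{The angle function}

For $\zeta\notin I$, $y\in I$ and $0\le x<L$ put
\begin{align}\label{uY}
u(\zeta,y)=(1+y)G(0,y)+\lambda\zeta\int_0^Ldt\;\frac{G(t,y)}{t-\zeta},\qquad
Y(x)=\frac{u(x+\I0,0)}{G(x,0)}.
\end{align}
The integral converges, as shown below. Then $Y$ is locally H\"older continuous
with $Y(0)=1$ and $\im Y(x)=\pi\lambda x$. The angle function is
$\tau_y(x)=\arg(y+Y(x))\in(-\pi,\pi)$. It is $\mathcal O(x)$ at $x=0$, and
\begin{align}\label{taubound}
|\tau_y(x)-\tau_0(x)|\le\min\Big(\pi,\frac y{|Y(x)|}\,\frac\pi2
+\pi\,\mathbf 1_{|Y(x)|\le y}\Big),\qquad |Y(x)|\ge\pi|\lambda|x.
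\end{align}
In particular $\tau_y-\tau_0$ has a majorant in $L^2(\R_+)$ which depends only
on $y$ and $\lambda$.

\begin{lemma}\label{lem:angle}
In both situations
\begin{gather}
u(x+\I0,y)=(y+Y(x))\,G(x,y),\label{bv}\\
u(\zeta,0)=\exp\Big(\frac\zeta\pi\int_0^L\frac{\tau_0(t)\,dt}{t(t-\zeta)}\Big),
\qquad
\frac{u(\zeta,y)}{u(\zeta,0)}
=\exp\Big(\frac1\pi\int_0^Ldt\;\frac{\tau_y(t)-\tau_0(t)}{t-\zeta}\Big).
\label{exp}
\end{gather}
In particular, $Y$ determines $G$.
\end{lemma}

\begin{proof}
Consider an admissible solution for either sign of $\lambda$. With $q$ from
\eqref{q}, equation \eqref{DSE} is \eqref{bv} for
\begin{align}\label{uZ}
u(\zeta,y)=\frac1Z+\lambda\int_0^Ldt\;\frac{t\,G(t,y)}{t-\zeta},\qquad
Y(x)=q(x)+\lambda\int_0^L\frac{t\,dt}{t-x-\I0}.
\end{align}
By \eqref{ren} we have $Y(0)=1$, so these functions agree with \eqref{uY}.

In (N), $u(\cdot,y)$ is positive on $\R\setminus I$ and has negative imaginary
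part on $\Hp$. Its argument is thus a bounded harmonic function on $\Hp$, with
boundary values $\tau_y$ on $I$ and $0$ elsewhere. Hence
$\log(Zu)=\frac1\pi\int_0^L\frac{\tau_y(t)dt}{t-\zeta}$, which gives
\eqref{exp}.

In (P), let $G_n\to G$. By \eqref{uZ} at $\zeta=0$ we have
$\lambda\int dt\,G_n(t,y)\le(1+y)G_n(0,y)$. So $G(\cdot,y)$ is integrable, and
the tails of the integrals in \eqref{uY} are uniformly small. It follows that
$u_n\to u$ locally uniformly off $I$. The boundary values converge in
$L^2_{loc}$, because the Hilbert transform is bounded on $L^2$. This proves
\eqref{bv}.

On the negative axis $u_n>0$ by \eqref{uZ}. The limit $u$ is strictly
increasing there and hence also positive. Since $\im u>0$ on $\Hp$, we obtain
as before
\begin{align}\label{expP}
\log\frac{u(\zeta,y)}{(1+y)G(0,y)}
=\frac\zeta\pi\int_0^\infty\frac{\tau_y(t)\,dt}{t(t-\zeta)}.
\end{align}
This gives the first formula in \eqref{exp}, and the second up to a positive
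factor $c(y)$.

To find $c(y)$, take $\zeta=x+\I0$ in \eqref{expP} and let $y\to\infty$. Then
$\tau_y(t)/t\to0$ in local H\"older norms, and $0\le\tau_y\le\pi$. So the right
side tends to zero, and $G(x,y)/G(0,y)\to1$. By the symmetry of $G$ and
\eqref{bv}, it follows that $u(x+\I0,y)/u(x+\I0,0)\to1$ for $x\to\infty$ at
fixed $y$. But the boundary values of the last Cauchy integral in \eqref{exp}
are in $L^2(\R_+)$. This forces $c(y)=1$.
\end{proof}

\subsection{Analytic continuation}

Let $\gamma$ be the curve formed by the points $-Y(t)$ and $-\overline{Y(t)}$
for $0\le t<L$. It is a graph over an interval of the imaginary axis and meets
$\R$ only at $-1$. It tends to infinity for $t\to L$. In (N) this holds because
$\re Y(t)\to+\infty$ by \eqref{uZ}. So $\gamma$ divides $\C$ into simply
connected domains $\cD\supset(-1,\infty)$ and $\cB\supset(-\infty,-1)$. Put
$\cD'=\cD\setminus I$.

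The expression
\[
\tau_\eta(t)-\tau_0(t)=\frac1{2\I}\Big(\log\Big(1+\frac\eta{Y(t)}\Big)
-\log\Big(1+\frac\eta{\overline{Y(t)}}\Big)\Big)
\]
continues holomorphically to $\eta\in\cD$. Locally uniformly in $\eta$, it is
locally H\"older continuous in $t$, of order $t$ at $0$ and of order $1/|Y(t)|$
at $L$. Hence \eqref{exp} continues $u$ to a zero-free holomorphic function on
$(\C\setminus I)\times\cD$, with continuous boundary values on $[0,L)$ in the
first variable. By \eqref{bv}, $G(x,\cdot)$ continues to a zero-free
holomorphic function on $\cD$. We define
\begin{align}\label{Sdef}
S(\zeta)=-\frac{u(\zeta,0)}{G(0,\zeta)}\qquad\text{for }\zeta\in\cD'.
\end{align}
This function commutes with conjugation, and $S(x+\I0)=-Y(x)$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] For $\zeta,\eta\in\cD'$ one has
$(\eta-S(\zeta))\,u(\eta,\zeta)=(\zeta-S(\eta))\,u(\zeta,\eta)$.
\item[(b)] $S$ takes no value in $I$.
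\item[(c)] For $0<t<L$, $S$ maps a small upper half disc at $t$ conformally
onto a one-sided neighbourhood of $-Y(t)\in\gamma$. This neighbourhood lies in
$\cD$ in (P) and in $\cB$ in (N).
\end{enumerate}
\end{lemma}

\begin{proof}
At $(\zeta,\eta)=(x+\I0,y+\I0)$ both sides of (a) equal
$(y+Y(x))(x+Y(y))G(x,y)$, by \eqref{bv} and symmetry. A holomorphic function
with vanishing boundary values on an interval is zero. Applying this in each
variable proves (a).

For $\eta=y+\I0$ with $0\le y<L$, the right side of (a) is
$(\zeta+Y(y))u(\zeta,y)\ne0$. So $S$ omits $[0,L)$. Its image is open, which
gives (b).

The function $G(\cdot,0)$ is real analytic on $(0,L)$. Hence $u(\cdot,0)$ and
$S$ continue from above across $(0,L)$, and $\im S'(t+\I0)=-\pi\lambda\ne0$.
Conformal maps preserve orientation, which gives (c).
\end{proof}

\subsection{Involution for positive coupling}

\begin{lemma}\label{lem:P}
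In (P), $\iota(\zeta)=\overline{S(\zeta)}$ is an anticonformal involution of
$\cE=\cD\cap\Hp$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:S}(a) we have $S(S(\zeta))=\zeta$ whenever
$S(\zeta)\in\cD'$. By (c) this applies near $t\pm\I0$. So $S(\eta)\to t$ when
$\eta\in\cD$ tends to $-Y(t)$ or $-\overline{Y(t)}$, for any $t>0$.

Suppose $S(\zeta)\in\gamma$ for some $\zeta\in\cD'$. Since $S$ is open, we may
assume $S(\zeta)\ne-1$, and we find $\zeta_n\to\zeta$ with $S(\zeta_n)\in\cD'$.
Then $\zeta_n=S(S(\zeta_n))$ tends to a point of $I$, a contradiction. So the
connected set $S(\cD')$ avoids $\gamma$ and $I$, and it meets $\cD$. Thus $S$
is an involution of $\cD'$. It preserves $\cD'\cap\R$, and by (c) it exchanges
the upper and lower halves of $\cD'$.
\end{proof}

\subsection{Involution for negative coupling}

For $\lambda<0$ the function $S$ leaves $\cD$ and has to be continued further.
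Write $\cB_\pm=\cB\cap\{\pm\im\zeta>0\}$.

\begin{lemma}\label{lem:N}
In (N) there are $e_1<e_2<-1$ such that $\overline{S(\zeta)}$ continues from
$\cD\cap\Hp$ to an anticonformal involution $\iota$ of
$\cE=\Hp\cup(e_1,e_2)\cup\cB_-$. For large $\zeta\in\Hp$ one has
$\iota(\zeta)=-\bar\zeta+\mathcal O(1)$.
\end{lemma}

\begin{proof}
On $(\C\setminus I)^2$ define
\begin{align}\label{P}
P(\zeta,\eta)=\mu_{bare}^2+\zeta+\eta+\lambda\int_0^L\frac{t\,dt}{t-\zeta}
+\lambda Z\int_0^Lds\;\frac{s\,u(\zeta,s)}{s-\eta}.
\end{align}
By \eqref{uZ} this function is symmetric. Inserting \eqref{bv} and writing
$s+Y=(s-\eta)+(\eta+Y)$, we get $P(x+\I0,\eta)=Z(\eta+Y(x))u(\eta,x)$.
Therefore
\begin{align}\label{Pfac}
P(\zeta,\eta)=Z(\eta-S(\zeta))\,u(\eta,\zeta)
\qquad\text{for }\zeta\in\cD',\ \eta\notin I.
\end{align}

\emph{Step 1: the zeros of $P(\zeta,\cdot)$.}
We have $P\to\infty$ for $\eta\to\infty$. The same holds for $\eta\to L$,
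because $u(\zeta,L)\ne0$. By symmetry, the boundary values at $\eta=y\pm\I0$
vanish only if $\zeta=-Y(y)$ or $\zeta=-\overline{Y(y)}$, respectively. All
this is locally uniform in $\zeta\notin I$. So the number of zeros is locally
constant for $\zeta\notin\gamma$. For $\zeta\in\cD'$ there is exactly one zero,
$S(\zeta)$, by \eqref{Pfac}.

Let $\zeta$ be near $-Y(t)$ with $0<t<L$. By \eqref{Pfac} and symmetry, the
zeros near $t+\I0$ are the solutions of $S(\eta)=\zeta$. By
Lemma~\ref{lem:S}(c) there is one if $\zeta\in\cB$ and none otherwise. The
remaining zeros stay away from $I$ and $\infty$, so their number is constant
and equals one. The conjugate point is treated in the same way. Hence $S$
continues across $\gamma\setminus\{-1\}$ with values outside $I$. For
$\zeta\in\cB$ there are exactly two zeros, and the second one, $T(\zeta)$,
tends to $t$ at $-Y(t)$ and $-\overline{Y(t)}$.

At the vertex, \eqref{P} shows that $P(-1,\eta)$ is strictly concave for
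$\eta\le0$. It vanishes at $\eta=0$ with slope $-\infty$, and it tends to
$-\infty$ for $\eta\to-\infty$. So it has a simple negative zero. It has no
other zero in $\C\setminus I$, because zeros persist for nearby $\zeta\in\cD'$.
Thus $S$ continues to $-1$ with $S(-1)<0$, and $T(\zeta)\to0$ there.

For $\zeta\to\infty$ we have $P=\zeta+\eta+\mathcal O(1)$, uniformly for $\eta$
away from $L$. By Rouch\'e's theorem exactly one zero is
$-\zeta+\mathcal O(1)$. For $\zeta\in\overline\cD$ this is $S(\zeta)$. For
$\zeta\in\cB$ the other zero tends to $L$.

\emph{Step 2: the discriminant.}
Let $\Delta(\zeta)$ be the squared difference of the two zeros. It is
holomorphic on $\cB$ and asymptotic to $\zeta^2$. On $\gamma$ it has the
continuous boundary values $(T-S)^2\ne0$.

By \eqref{Sdef} and \eqref{exp}, $-S$ has a holomorphic logarithm on $\cD'$
which is real on $\cD'\cap\R$. Since $-S\sim\zeta$, the argument of $-S$
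changes by $\pi$ along the upper half of $\gamma$, from $-1$ to infinity. On
$\gamma$ we have $S\notin I$, so $\epsilon T-S\ne0$ for $0\le\epsilon\le1$.
Hence the argument of $T-S$ changes by $\pi$ as well. The lower half of
$\gamma$ contributes the same amount. A vertical segment which closes $\cB$ far
to the left contributes $o(1)$. By the argument principle, $\Delta$ has exactly
two zeros in $\cB$.

For real $\zeta<-1$ the two zeros of $P(\zeta,\cdot)$ are real or complex
conjugate. By Step~1 both are negative for $\zeta$ near $-1$, and both exceed
$L$ for $\zeta$ near $-\infty$. They never lie in $I$, so they are non-real for
some $\zeta$ in between. Consequently the zeros of $\Delta$ are real and
simple, say $e_1<e_2$, and $\Delta<0$ exactly on $(e_1,e_2)$.

\emph{Step 3: the involution.}
It follows that $S$ is holomorphic on $\C\setminus\R$ and $T$ is holomorphic on
$\cB_\pm$. On $(e_1,e_2)$ the zeros are conjugate and distinct, so
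$S(\zeta+\I0)=T(\zeta-\I0)$. Thus $S|_\Hp$ and $T|_{\cB_-}$ join to a
holomorphic function $\sigma$ on $\cE$.

The set $\{P=0\}\setminus\R^2$ has two connected components: the graph of
$\sigma$ and its complex conjugate. The map
$(\zeta,\eta)\mapsto(\bar\eta,\bar\zeta)$ preserves this set. For $\zeta=\I v$
with $v$ large, it sends $(\zeta,\sigma(\zeta))$ to a point whose first
coordinate $\I v+\mathcal O(1)$ lies in $\cD\cap\Hp$. That point is on the
graph of $\sigma$. So the graph is mapped to itself, which means that
$\iota=\bar\sigma$ is an involution of $\cE$.
\end{proof}

\subsection{Return to the Fredholm equation}

\begin{prop}\label{prop:back}
In both situations there are $\ell\in(0,\infty]$ and a solution $J_\ell$ of
\eqref{Fred}, positive on $(0,\ell)$ and with $J_\ell(-1)<0$, such that
$R=J_\ell/|J_\ell(-1)|$ maps $[0,\ell)$ bijectively onto $[0,L)$ and
\begin{align}\label{YR}
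Y(R(t))=-R(-1-t-\I0)\qquad\text{for }0\le t<\ell.
\end{align}
One has $\ell<\infty$ in (N) and $\ell=\infty$ in (P).
\end{prop}

\begin{proof}
The domain $\cE$ is simply connected. Its boundary is locally connected and
consists of parts of $\R$ and one half of $\gamma$. The involution satisfies
$\iota(x+\I0)=-\overline{Y(x)}$ for $0\le x<L$. It fixes the prime end at
infinity in which the positive axis terminates. In (N) this follows from
Lemma~\ref{lem:N}. In (P) it holds because this prime end is the common end of
the two arcs exchanged by $\iota$.

Let $R:\Hp\to\cE$ be a conformal map. It extends continuously to the boundary,
and we choose it to map $[0,\infty)$ increasingly onto $[0,\infty)$. Then
$R^{-1}\circ\iota\circ R$ is an anticonformal involution of $\Hp$ which fixes
$\infty$. It is therefore of the form $z\mapsto c-\bar z$. From
$R(c)=\iota(0)=-1$ we get $c<0$, and after rescaling $z$ we have $c=-1$.

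Define $\ell$ by $R(\ell)=L$. Then $R(-1-t+\I0)=-\overline{Y(R(t))}$ for
$0\le t<\ell$, and $R$ is real on the rest of the real axis. After Schwarz
reflection this gives \eqref{YR}, $R'(0)>0$ and
\[
\im R(-1-t+\I0)=\pi\lambda R(t)\qquad\text{for }0\le t<\ell.
\]
In (P), $R$ maps $\Hp$ into $\Hp$ and is continuous up to $\R$, so it has a
Nevanlinna representation with this density. In (N), $R$ has a simple pole at
infinity. By \eqref{Sdef} its singularity at $-1-\ell$ is logarithmic, so
Cauchy's formula applies. In both cases we subtract the first order Taylor
polynomial at $0$ from the representation. The result is \eqref{Fred} for
$J_\ell=R/R'(0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThmA}]
\emph{The case $\lambda>0$.} Let $G$ be a continuum limit. The function
$J_\infty$ of Proposition~\ref{prop:back} is positive, so
$0<J_\infty(t)\le t$ by \eqref{Fred}. Theorem~\ref{ThmOld} gives $J_\infty=J$.
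For $\lambda\le\frac1\pi$ this determines $Y$ and, by Lemma~\ref{lem:angle},
also $G$. Hence $G=G_\infty$. For $\lambda>\frac1\pi$ we have
$\alpha(1-\alpha)>\frac14$. By Sturm comparison of \eqref{ODE} with Euler's
equation, $J$ then has infinitely many positive zeros. This contradiction
proves (ii).

\emph{The case $-\frac1\pi\le\lambda<0$.} For finite $\ell$ the solution of
\eqref{Fred} is unique. By \eqref{YR} and \eqref{Schwarz}, any admissible
solution has the same function $Y$ as some $G_\ell$, so it equals $G_\ell$.
Sec.~\ref{sec:limit} now shows that $G_\infty$ is the only continuum limit.
This completes (i).

\emph{The case $\lambda<-\frac1\pi$.} Take an admissible solution, with $\ell$
and $R$ as in Proposition~\ref{prop:back}. We pair the equation
$\psi=\frac1{1+t}+|\lambda|\cA_\ell\psi$, where $\psi>0$, with a non-negative
top eigenfunction of the compact operator $\cA_\ell$. This gives
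$|\lambda|\,\|\cA_\ell\|<1$. Since $\|\cA_\ell\|\to\pi$ for $\ell\to\infty$, we
have $\ell\le\ell_0$ with $\ell_0$ independent of $\Lambda$.

Put $a=R'(0)+|\lambda|\int_0^\ell ds\,\frac{R(s)}{(1+s)^2}$. By \eqref{quot},
$R$ is convex on $\R_+$ with $R'(0)\le R'\le a$. The inequality $R(-1)<0$ reads
$|\lambda|\int_0^\ell ds\,\frac{R(s)}{s(1+s)^2}<R'(0)$, so
$a\le(1+\ell_0)R'(0)$. For $x=R(t)$ we conclude
\[
at\le(1+\ell_0)x,\qquad
\frac\ell t\ge\frac L{at}\ge\frac L{(1+\ell_0)x}.
\]
We use \eqref{YR} and \eqref{quot} with $z_2=-1$. Since $R(s)/s$ is increasing,
\[
\re Y(x)=1+at-|\lambda|\,t\;\mathrm{p.v.}\!\int_0^\ell\frac{R(s)\,ds}{s(s-t)}
\le1+at-|\lambda|\,x\log\Big(\frac\ell t-1\Big).
\]
Thus $|Y(x)|\to\infty$ for $L\to\infty$, at every $x>0$. By \eqref{taubound},
$\tau_y-\tau_0$, extended by zero beyond $L$, tends to $0$ in $L^2(\R_+)$. Now
\eqref{bv} and \eqref{exp} show that every continuum limit satisfies
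$G(x,y)=G(x,0)$. By symmetry $G\equiv1$, which proves (iii).
\end{proof}

\section{Stieltjes property of the two-point function}\label{sec:Stieltjes}

If $f\ne0$ is Stieltjes, then $xf(x)$ is positive and non-decreasing. By
\eqref{decay} this excludes $\lambda>0$ in Theorem~\ref{ThmB}. The case
$\lambda=0$ is obvious. From now on let $-\frac1\pi\le\lambda<0$, and write
$R=\mu^2J$, $\Omega=\Omega_\infty$ and $\Theta=\Theta_\infty$.

We use the classical criterion that $f$ is Stieltjes if it is holomorphic on
$\C\setminus(-\infty,0]$, non-negative on $(0,\infty)$, tends to $0$ at
$+\infty$ and has $\im f\le0$ on $\Hp$. So we have to continue $G_\infty$ from
$\Omega$ into $K$ and control its argument.

\subsection{The inverse hypergeometric function}

The next lemma adapts an argument of Biane \cite{Bia97} from free probability.

\begin{lemma}\label{lem:inv}
$J'$ has a unique zero $z_*$ in $(-1,\infty)$, and $z_*<-\frac12$. The inverse
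of $R|_{\Pi\cap\Hp}$ extends to a continuous injective map
$R^{-1}:\overline\Hp\to\overline\Hp\setminus(-\infty,-1]$ which is holomorphic
on $\Hp$. It is real exactly on $[-M,\infty)$, where $M=-R(z_*)$.
\end{lemma}

\begin{proof}
By \eqref{quot} we have $\im J(z)=k(z)\im z$, where
\[
k(z)=1+|\lambda|\int_0^\infty dt\,J(t)
\Big(\frac1{(1+t)^2}-\frac1{|1+t+z|^2}\Big).
\]
This function increases strictly with $|\im z|$. By Fatou's lemma it tends to
$-\infty$ at every point of $(-\infty,-1]$. On $(-1,\infty)$ it equals $J'$ and
is strictly increasing. With \eqref{values} this proves the claim on $z_*$.

Let $\cU=\{z\in\Hp:k(z)>0\}$. It contains $\Pi\cap\Hp$, and
$\overline\cU\cap\R=[z_*,\infty)$. The function $J$ maps $\cU$ into $\Hp$ and
$\partial\cU$ into $\R$. Again by \eqref{quot},
\[
\re\frac{J(z_1)-J(z_2)}{z_1-z_2}=\frac{k(z_1)+k(z_2)}2
+\frac{|\lambda|}2\int_0^\infty dt\,J(t)
\Big|\frac1{1+t+z_1}-\frac1{1+t+\bar z_2}\Big|^2.
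\]
So $J$ is injective on $\overline\cU$, and $z_2=0$ gives $|J(z)|\ge\frac12|z|$
there. Hence $J(\cU)$ is open and closed in $\Hp$, and
$J:\overline\cU\to\overline\Hp$ is a homeomorphism.
\end{proof}

\begin{lemma}\label{lem:W}
The function $W(z)=J(z)-J(-1-z)$ has positive real part on
$\Pi\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
Equation \eqref{ODE} is invariant under $z\mapsto-1-z$, so $W$ solves it. The
function $W$ is continuous on the closure of the quadrant $\Pi\cap\Hp$. We
examine $\re W$ on its boundary. On the vertical side $\re W=0$.

On $[-1,0)$ the convex function $J$ is negative, since $J(-1)<0=J(0)$. We have
$W(-\frac12)=0$ and $W'(-\frac12)=2J'(-\frac12)>0$. So the Wronskian of $W$ and
$J$ is a non-zero constant, and $W/J$ is strictly monotone on $(-1,0)$. Thus
$W>0$ on $(-\frac12,0)$. Also $W(0)=-J(-1)>0$.

For $x>0$ the function $w(x)=\re W(x+\I0)$ satisfies
$x(1+x)w''=|\alpha|(1+|\alpha|)w$. It therefore has no negative local minimum.
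We have $w(0)>0$, and $w(x)\sim C(1+\cos\pi\alpha)x^{1-\alpha}$ by
\eqref{asy}. Hence $w\ge0$.

So $\re W\ge0$ on the boundary of the quadrant, and
$W=\mathcal O(|z|^{3/2})=o(|z|^2)$. The Phragm\'en--Lindel\"of principle gives
$\re W>0$ inside. The lower quadrant follows by conjugation.
\end{proof}

For $\zeta\in K\cap\overline\Hp$ the point $z=R^{-1}(\zeta)$ has
$\re z\le-\frac12$. So \eqref{Schwarz} defines $S(\zeta)=R(-1-z)$ there. This
function is continuous, holomorphic in the interior, and equal to $\bar\zeta$
on $\partial K$. On $[-M,-m]$ it is real and negative, and elsewhere
$\im S<0$. Since $S(\zeta)-\zeta=\mu^2W(-1-z)$, Lemma~\ref{lem:W} gives
\begin{align}\label{key}
\re\,(S(\zeta)-\zeta)>0\qquad\text{for }
\zeta\in(K\setminus\partial K)\cap\overline\Hp.
\end{align}

\subsection{The spectral representation}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $\Psi(\zeta)=\Theta(\zeta,\zeta)$ and define on $\Hp$
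\[
\mathcal L(\zeta)=\begin{cases}\Psi(\zeta)&\text{for }\zeta\in\Omega,\\[0.5ex]
\Psi(\zeta)-2\log\dfrac{\I(S(\zeta)-\zeta)}{2\im\zeta}&\text{for }\zeta\in K.
\end{cases}
\]
By \eqref{key} and $\im S<0$, the fraction has argument in $[0,\frac\pi2)$. On
$\partial K$ it equals $1$. By Lemma~\ref{lem:area}(b), the function
$F=\Psi+2\log(2\im\zeta)$ is holomorphic in the interior of $K\cap\Hp$. So
$\mathcal L$ is continuous, and holomorphic on both sides of $\partial K$. It
is therefore a holomorphic continuation of $\log G_\infty(\zeta,\zeta)$ to
$\Hp$.

By the same lemma, $\im\mathcal L$ is bounded. Its boundary value at $\zeta=-t$
is $0$ for $t<m$, and for $t>m$ it is $-\vartheta(t)$, where
\[
\vartheta(t)=2\arg\big(\I(S(-t)+t)\big).
\]
By \eqref{key} we have $\vartheta=\pi$ on $(m,M]$ and $0<\vartheta<\pi$ on
$(M,\infty)$. A bounded harmonic function is the Poisson integral of its
boundary values. With $G_\infty(0,0)=1$ we obtain
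\begin{align}\label{expform}
G_\infty(x,x)=\exp\Big(-\frac x\pi\int_m^\infty
\frac{\vartheta(t)\,dt}{t(t+x)}\Big).
\end{align}
The argument of this function lies in $[-\pi,0]$ on $\Hp$. Together with
\eqref{decay} this shows that it is Stieltjes.

The interval $(m,M)$ contributes to \eqref{expform} the factor
$\frac{m(M+x)}{M(m+x)}$, so there is a simple pole at $-m$. Since $\im F$ tends
to $0$ on $(-\infty,-m)$, Schwarz reflection continues $F$ across this
half-line with real values. Hence
$G_\infty(\zeta,\zeta)=-e^{F(\zeta)}/(S(\zeta)-\zeta)^2$ has continuous
boundary values there. The Stieltjes inversion formula gives \eqref{KL} with
\[
\nu(t)=\frac{e^{F(-t)}\sin\vartheta(t)}{\pi\,|S(-t)+t|^2}.
\]

Finally fix $y\ge0$. By Lemma~\ref{lem:area}(a), the function
$\log G_\infty(\zeta,y)$ is continued holomorphically into $K\cap\Hp$ by
\[
\Theta(\zeta,y)+\log(y-\bar\zeta)-\log(y-S(\zeta)).
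\]
Both logarithms have imaginary part in $[0,\pi)$. The function
$\im\Theta(\zeta,y)$ is bounded by \eqref{A1}, and it vanishes on $\R$. So the
continuation has a bounded imaginary part. Its boundary values are $0$ on
$(-m,\infty)$ and $-\arg(y-S(\zeta))\in(-\pi,0]$ on $(-\infty,-m]$. As before,
$G_\infty(\cdot,y)$ is Stieltjes.
\end{proof}

\section{Outlook}

Theorems~\ref{ThmA} and~\ref{ThmB} settle existence, uniqueness and reflection
positivity of the planar two-point function for all real $\lambda$. We have
taken \eqref{DSE} and \eqref{ren} as the definition of the model. For
$\lambda>0$ it would be desirable to prove that the moments of the matrix
integral converge to admissible solutions. Theorem~\ref{ThmA} would then
identify their continuum limit without any expansion.

Reflection positivity of the higher Schwinger functions is not addressed here.
Neither is the non-planar sector, for which an all-genus solution at finite
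matrix size has been proposed in \cite{HLW26}. Its renormalised version should
involve $J^{-1}$ and the ramification point $z_*$. For $\lambda<0$,
Lemma~\ref{lem:inv} describes both, and Theorem~\ref{ThmB} identifies the
critical value with the threshold of the mass spectrum.

\appendix
\section{On the area integral}\label{app}

Let $K\subset\C\setminus\{0\}$ be closed and symmetric under conjugation, with
indicator function $\chi$. Define $\Theta$ as in \eqref{Theta}. Derivatives are
understood in the sense of distributions.

\begin{lemma}\label{lem:area}
\begin{enumerate}
\item[(a)] For $\eta\notin K$, the function $\Theta(\cdot,\eta)$ is continuous
on $\C$ with $\partial_{\bar\zeta}\Theta=\chi(\zeta)/(\eta-\bar\zeta)$. For
$\zeta\to\infty$,
\begin{align}\label{A1}
\Theta(\zeta,\eta)-\Theta(\zeta,0)\to0,\qquad
\Theta(\zeta,0)=-\frac1\pi\int_{K\cap\{|w|<|\zeta|\}}\frac{d^2w}{|w|^2}
+\mathcal O(1).
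\end{align}
\item[(b)] The function $\Psi(\zeta)=\Theta(\zeta,\zeta)$ is continuous on
$\Hp$ with $\partial_{\bar\zeta}\Psi=2\chi(\zeta)/(\zeta-\bar\zeta)$. Its
imaginary part is bounded and tends to $0$ at every real point outside
$\partial K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the integrand is $\mathcal O(|w|^{-3})$ at infinity. Its
singularities on $K$ are of first order and lie at distinct points. This gives
continuity. The derivatives follow from
$\partial_{\bar\zeta}(\zeta-w)^{-1}=\pi\delta(\zeta-w)$. In (b) the points
$w=\zeta$ and $w=\bar\zeta$ contribute equally.

The difference in \eqref{A1} is, up to a constant factor, the convolution of
$\frac1w\in L^{3/2}+L^3$ with
$\frac{\chi(w)}{\bar w(\bar w-\eta)}\in L^3\cap L^{3/2}$. It therefore vanishes
at infinity. The error in the second formula is at most
\[
\frac1\pi\int_{|w|<|\zeta|}\frac{d^2w}{|w|\,|w-\zeta|}
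+\frac1\pi\int_{|w|>|\zeta|}\frac{|\zeta|\,d^2w}{|w|^2|w-\zeta|},
\]
which is finite and, by scaling, independent of $\zeta$.

For $\zeta=\xi+\I\epsilon$ the substitution $w=\xi+\epsilon v$ gives
\[
\im\Psi(\zeta)=\frac1\pi\int_\C d^2v\;\chi(\xi+\epsilon v)\,
\frac{2\re v}{|1+v^2|^2}.
\]
The kernel is integrable and odd. So $\im\Psi$ is bounded, and by dominated
convergence it tends to $0$ at every real point near which $\chi$ is constant.
\end{proof}

\begin{thebibliography}{DGMR07}\small

\bibitem[Bia97]{Bia97} P.~Biane. On the free convolution with a semi-circular
distribution. \emph{Indiana Univ. Math. J.} 46:705--718, 1997.

\bibitem[CP74]{CP74} R.~W. Carey and J.~D. Pincus. An exponential formula for
determining functions. \emph{Indiana Univ. Math. J.} 23:1031--1042, 1974.

\bibitem[DGMR07]{DGMR07} M.~Disertori, R.~Gurau, J.~Magnen and V.~Rivasseau.
Vanishing of beta function of non commutative $\Phi^4_4$ theory to all orders.
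\emph{Phys. Lett. B} 649:95--102, 2007.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

\bibitem[GHW19]{GHW19} H.~Grosse, A.~Hock and R.~Wulkenhaar. Solution of all
quartic matrix models. arXiv:1906.04600.

\bibitem[GHW20]{GHW20} H.~Grosse, A.~Hock and R.~Wulkenhaar. Solution of the
self-dual $\Phi^4$ QFT-model on four-dimensional Moyal space. With an appendix
by R.~Seiringer. \emph{JHEP} 01:081, 2020. arXiv:1908.04543.

\bibitem[GP98]{GP98} B.~Gustafsson and M.~Putinar. An exponential transform and
regularity of free boundaries in two dimensions. \emph{Ann. Scuola Norm. Sup.
Pisa Cl. Sci. (4)} 26:507--543, 1998.

\bibitem[GSW16]{GSW16} H.~Grosse, A.~Sako and R.~Wulkenhaar. The $\Phi^3_4$ and
$\Phi^3_6$ matricial QFT models have reflection positive two-point function.
arXiv:1612.07584.

\bibitem[GW05]{GW05} H.~Grosse and R.~Wulkenhaar. Renormalisation of
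$\phi^4$-theory on noncommutative $\R^4$ in the matrix base.
\emph{Commun. Math. Phys.} 256:305--374, 2005.

\bibitem[GW13]{GW13} H.~Grosse and R.~Wulkenhaar. Solvable limits of a 4D
noncommutative QFT. arXiv:1306.2816.

\bibitem[GW14a]{GW14a} H.~Grosse and R.~Wulkenhaar. Self-dual noncommutative
$\phi^4$-theory in four dimensions is a non-perturbatively solvable and
non-trivial quantum field theory. \emph{Commun. Math. Phys.} 329:1069--1130,
2014. arXiv:1205.0465.

\bibitem[GW14b]{GW14b} H.~Grosse and R.~Wulkenhaar. Solvable 4D noncommutative
QFT: phase transitions and quest for reflection positivity. arXiv:1406.7755.

\bibitem[GW15]{GW15} H.~Grosse and R.~Wulkenhaar. On the fixed point equation
of a solvable 4D QFT model. arXiv:1505.05161.

\bibitem[HLW26]{HLW26} A.~Hock, J.~Lindner and R.~Wulkenhaar. Universal $x$-$y$
duality in equivariant topological recursion and quartic Kontsevich model.
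arXiv:2611.08018.

\bibitem[HT24]{HT24} A.~Hock and J.~Th\"urigen. Combinatorial Dyson-Schwinger
equations of quartic matrix field theory. arXiv:2404.03389.

\bibitem[PW20]{PW20} E.~Panzer and R.~Wulkenhaar. Lambert-W solves the
noncommutative $\Phi^4$-model. \emph{Commun. Math. Phys.} 374:1935--1961, 2020.
arXiv:1807.02945.

\bibitem[SW19]{SW19} J.~Sch\"urmann and R.~Wulkenhaar. An algebraic approach to
a quartic analogue of the Kontsevich model. arXiv:1912.03979.

\end{thebibliography}
\end{document}
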